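\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\title[Complete classification for cubic NLS systems]{Complete classification of the large-time behavior of solutions to cubic nonlinear Schr\"odinger systems with a coercive mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

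\begin{abstract}
We consider small solutions to the two-component systems of 1D cubic nonlinear Schr\"odinger equations which have real coefficients and a coercive conserved mass. Masaki obtained their asymptotic profiles for fifteen families of coefficients by integrating a quadratic ODE system on the sphere. We treat all coefficients. First, along each ray the profile is either periodic in $\log t$ up to a phase, or of modified scattering type with a phase built from $\log t$, $(\log t)^{1/3}$ and $\log\log t$. Second, the quadratic system is solvable by elementary and Jacobi elliptic functions for exactly five families of coefficients. Third, nonlinear synchronization is equivalent to the positivity of one trigonometric polynomial. We also determine the systems whose generic small solutions synchronize, in $L^2$ and in $L^\infty$, with no exceptional set of frequencies.
\end{abstract}

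\maketitle

\section{Introduction}

We study the large-time behavior of small solutions to the system
\begin{equation}\label{E:NLS}
(i\partial_t+\partial_x^2)u=F(u),\quad (t,x)\in\R^{1+1},\qquad u(0)=u_0,
\end{equation}
for a $\C^2$-valued function $u=(u_1,u_2)$. In terms of the quadratic quantities
\[
\rho=|u_1|^2+|u_2|^2,\quad \mathcal D=|u_1|^2-|u_2|^2,\quad \mathcal R+i\mathcal I=2\overline{u_1}u_2,
\]
the nonlinearity is
\begin{equation}\label{E:F}
F(u)=Hu,\qquad H=\begin{bmatrix}h_0+h_1&h_2\\ h_2&h_0-h_1\end{bmatrix},\qquad
\begin{aligned}h_1&=(p_2+p_3)\mathcal D-p_1\mathcal R+p_4\rho,\\ h_2&=p_1\mathcal D+(p_2-p_3)\mathcal R+p_5\rho.\end{aligned}
\end{equation}
Here $p=(p_1,\dots,p_5)\in\R^5\setminus\{0\}$ satisfies $p_1,p_3,p_5\ge0$, and $h_0$ is any real linear combination of $\rho,\mathcal D,\mathcal R$. If we write $h_0=2p_2\rho+p_4\mathcal D+p_5\mathcal R+\mathcal V$, then \eqref{E:F} is the nonlinearity of Masaki \cite{M1}. It is shown in \cite[Section 3]{M1} that a linear change of unknowns brings every gauge-invariant cubic two-component system with real coefficients and a coercive conserved mass to this form, or to the trivial one $p=0$. Since $\overline{u(-t)}$ is again a solution, we only discuss $t\to+\infty$.

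\subsection{Reduction to an ODE system}
For the single cubic equation, the asymptotic profile differs from a free wave by a logarithmic phase \cite{Oz,HN}. For systems, Katayama and Sakoda \cite{KS} showed that the profile is governed by the ODE system
\begin{equation}\label{E:ODE}
iA'=F(A).
\end{equation}
See \cite{M2,MSU2} for later work on systems without a coercive mass. We need a version of the result of \cite{KS} which also controls the dependence on the data. Fix $\sigma\in(1/2,1]$ and put
\[
\norm{u_0}=\norm{\widehat{u_0}}_{H^\sigma},\qquad \mathcal B=\{u_0\mid\norm{u_0}<\eps_0\},\qquad \vartheta=(2\sigma-1)/4.
\]

\begin{theorem}\label{T:profile}
Let $\eps_0$ be small. For each $u_0\in\mathcal B$ there is $\alpha=\alpha[u_0]\in L^2\cap C_0(\R)$ such that the global solution to \eqref{E:NLS} satisfies
\begin{equation}\label{E:profile}
\big\|(2it)^{\frac12}e^{-it\xi^2}u(t,2t\xi)-A(\tfrac12\log t,\xi)\big\|_{L^2_\xi\cap L^\infty_\xi}\lesssim t^{-\vartheta/2}\qquad(t\ge1),
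\end{equation}
where $A(\cdot,\xi)$ solves \eqref{E:ODE} with $A(0,\xi)=\alpha(\xi)$. For $u_0,\tilde u_0\in\mathcal B$,
\begin{equation}\label{E:Lip}
\big\|\alpha[u_0]-\alpha[\tilde u_0]-(\widehat{u_0}-\widehat{\tilde u_0})\big\|_{L^\infty}\le C\eps_0^2\norm{u_0-\tilde u_0},
\end{equation}
with $C$ independent of $\eps_0$. If moreover $\widehat{u_0}\in H^2$, then $\alpha$ is H\"older continuous of exponent $3/4$, with a constant bounded in terms of $\norm{\widehat{u_0}}_{H^2}$.
\end{theorem}

The proof follows the method of \cite{HN,KS}. By \eqref{E:Lip} and the contraction principle, $\alpha[u_0](\xi)$ takes every small value at any given $\xi$. Thus every small solution of \eqref{E:ODE} appears in the profile of some solution of \eqref{E:NLS}.

\subsection{The quadratic system and the list of profiles}
For $A\in\C^2\setminus\{0\}$, let
\[
S(A)=(X,Z)\in S^2,\qquad X=(\mathcal D,\mathcal R)/\rho,\quad Z=\mathcal I/\rho.
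\]
The flow of \eqref{E:ODE} preserves $|A|$ and commutes with the scaling $A\mapsto cA(c^2\,\cdot)$. So we may take $|A|=1$. A direct computation gives the quadratic system of \cite{MSU1,M1}:
\begin{equation}\label{E:q}
X'=2Zf(X),\qquad Z'=-2X\cdot f(X),
\end{equation}
where
\[
f(X)=\Omega X+b,\qquad \Omega=\begin{bmatrix}p_1&p_2-p_3\\-p_2-p_3&p_1\end{bmatrix},\qquad b=\begin{bmatrix}p_5\\-p_4\end{bmatrix}.
\]
Masaki \cite[Theorem 1.4]{M1} recovers $A$ from $S$ by one integration, and he solves \eqref{E:q} for fifteen families of parameters. Our first result covers all parameters.

\begin{theorem}[classification of profiles]\label{T:class}
For every nonzero solution $A$ of \eqref{E:ODE}, one of the following holds.
\begin{enumerate}
\item $S(\tau)$ is nonconstant and periodic. Then $A(\tau)=e^{-i\lambda_0\tau}B(\tau)$ with $\lambda_0\in\R$ and $B$ periodic.
\item $S(\tau)$ converges as $\tau\to\infty$. Then
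\begin{equation}\label{E:phase}
A(\tau)=e^{-i(\lambda_0\tau+\lambda_1\tau^{1/3}+\lambda_2\log\tau)}\big(B+O(\tau^{-c})\big)
\end{equation}
with $c>0$, $\lambda_0,\lambda_1,\lambda_2\in\R$, $B\in\C^2$, $F(B)=\lambda_0B$ and $\lambda_1\lambda_2=0$.
\end{enumerate}
Each of the cases $\lambda_1\ne0$ and $\lambda_2\neq0$ occurs for some system.
\end{theorem}

Which alternative holds is read off from the zeros of one elementary function; see Section~\ref{SS:orbits}.

\subsection{Integration in closed form}
We next determine how far the list of explicit solutions in \cite{M1} can be extended.

\begin{definition}
A solution $S$ of \eqref{E:q} is of \emph{closed form} if, near some $\tau_0$, its components belong to the last member of a tower $K_0\subset\dots\subset K_N$ of fields of meromorphic germs of the following type. The field $K_0$ consists of the germs algebraic over $\C(\tau)$. The field $K_j$ consists of the germs algebraic over $K_{j-1}(\eta_j)$, where $\eta_j$ is $e^{v_j}$, $\log v_j$ or $\sn(v_j,m_j)$ with $v_j\in K_{j-1}$ and $m_j\in\C$.
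\end{definition}

This allows arbitrary compositions of algebraic, elementary and Jacobi elliptic functions. As in \cite{M1}, the integral which gives the phase of $A$ is left unevaluated.

\begin{theorem}[classification of solvable systems]\label{T:closed}
All solutions of \eqref{E:q} are of closed form if and only if one of the following holds:
\begin{itemize}
\item[(I)] $p_1=0$;
\item[(II)] $p_2=p_3=0$;
\item[(III)] $p_3=p_4=p_5=0$;
\item[(IV)] $p_1^2+p_2^2=p_3^2$ and $p_1p_4=(p_2+p_3)p_5$;
\item[(V)] $p_2=0$, $p_4=p_5$, and either $p_1=3p_3$ or $p_3=3p_1$.
\end{itemize}
For every other $p$, at most countably many orbits are of closed form.
\end{theorem}

\subsection{Nonlinear synchronization}
According to \cite[Definition 1.6]{M1}, \emph{nonlinear synchronization occurs} if \eqref{E:q} has finitely many equilibria on $S^2$, and one of them is Lyapunov stable and attracts every nonconstant solution. On the unit circle $X=(\cos\theta,\sin\theta)$, the function $X\cdot f(X)$ equals
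\[
g(\theta)=p_1-p_3\sin2\theta-p_4\sin\theta+p_5\cos\theta.
\]
We have $\min g=p_1-p_*$, where
\[
p_*=\max_\theta\,(p_3\sin2\theta+p_4\sin\theta-p_5\cos\theta).
\]
We divide the parameters into four regimes:
\begin{itemize}
\item[(A)] $p_1>p_*$;
\item[(B)] $p_1=p_*>0$, $\det\Omega>0$, and $f(\cos\theta,\sin\theta)=0$ whenever $g(\theta)=0$;
\item[(C)] $p_1=p_*>0$, $\det\Omega>0$, and (B) fails;
\item[(D)] all other $p$.
\end{itemize}

\begin{theorem}[criterion for synchronization]\label{T:syncODE}
Nonlinear synchronization occurs if and only if $p_1>p_*$. More precisely, in the regimes \textup{(A)--(C)} the point $X_*=-\Omega^{-1}b$ is well defined and $|X_*|\le1$. Put $S^\pm=(X_*,\pm\sqrt{1-|X_*|^2})$.
\begin{enumerate}
\item In \textup{(A)} and \textup{(B)}, the only equilibria are $S^\pm$, and $S(\tau)\to S^-$ uniformly for $S(0)$ in a compact subset of $S^2\setminus\{S^+\}$. In \textup{(A)}, $S^-\ne S^+$ and $S^-$ is stable. In \textup{(B)}, $S^-=S^+$ and it is unstable.
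\item In \textup{(C)}, $S^-$ attracts every point outside a compact set consisting of finitely many orbits, but some nonconstant solution converges to another equilibrium.
\item In \textup{(D)}, there is a nonempty open set of nonconstant periodic orbits, unless $p_1=p_3$ and $p_2=p_4=p_5=0$. In that case $X_1+X_2$ is conserved.
\end{enumerate}
\end{theorem}

For \eqref{E:NLS}, Masaki \cite[Theorem 1.8]{M1} deduced from nonlinear synchronization that a fixed combination $\gamma\cdot u=\gamma_1u_1+\gamma_2u_2$ is $o(t^{-1/2})$ on a set of rays defined through the function $\alpha$. We remove this restriction for generic data. For $q\in\{2,\infty\}$, we say that $u$ \emph{synchronizes in $L^q$} if, for some $\gamma\in\C^2\setminus\{0\}$,
\[
t^{\frac12-\frac1q}\norm{\gamma\cdot u(t)}_{L^q(\R)}\to0\qquad(t\to\infty).
\]

\begin{theorem}[synchronization of generic solutions]\label{T:syncPDE}
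Let $\eps_0$ be small.
\begin{enumerate}
\item In \textup{(A)} and \textup{(B)}, $u$ synchronizes in $L^2$ and in $L^\infty$ for all $u_0$ in a dense $G_\delta$ subset of $\mathcal B$. In \textup{(B)}, it synchronizes in $L^2$ for every $u_0\in\mathcal B$.
\item In \textup{(C)}, $u$ synchronizes in $L^2$ for all $u_0$ in a dense $G_\delta$ subset of $\mathcal B$. For all $u_0$ in a dense open subset, it does not synchronize in $L^\infty$.
\item In \textup{(D)}, for all $u_0$ in a dense open subset of $\mathcal B$, $u$ synchronizes neither in $L^2$ nor in $L^\infty$.
\end{enumerate}
In the positive statements, $\gamma$ is determined up to a factor by $\gamma\cdot e=0$ for $S(e)=S^-$.
\end{theorem}

\begin{remark}
With this $\gamma$, genericity cannot be dropped in (A) and (C). Indeed, if $S(e)\ne S^-$ is an equilibrium, then $u=\varphi e$ solves \eqref{E:NLS} whenever $\varphi$ solves a suitable single cubic equation. The positive statements also hold in the topology of the space $H^{3,1}$ used in \cite{M1}, because the density arguments need only Schwartz functions.
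\end{remark}

\subsection{Overview of the results}
Nine of the fifteen cases in \cite{M1} are subfamilies of (I). For $p_1=0$, \eqref{E:q} is a system of gyrostat type, whose integration by elliptic functions goes back to Volterra \cite{V}. The families (II)--(IV), and (V) with $p_4=p_5=0$, are solved in \cite{M1}. The new parts of Theorem~\ref{T:closed} are the rest of (V) and, above all, the completeness of the list.

For $p_2=p_4=p_5=0$ and $p_1,p_3>0$, the solvable ratios are exactly $p_1/p_3=\frac13,1,3$. In particular, the further ratios proposed in \cite[Remark 5.3]{M1} do not give closed forms as functions of $\tau$. Writing $\tau$ as an elliptic integral does not make the inverse function elliptic.

The number $p_*$ does not depend on $p_2$. The condition $p_1>p_*$ contains the conditions $p_1>p_4$ and $p_1>p_3$ found in Cases 6 and 11 of \cite{M1}.

\subsubsection*{An example at the threshold}
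Let
\begin{equation}\label{E:example}
p=(3,\,p_2,\,1,\,2\sqrt2,\,2\sqrt2),\qquad\text{so that}\qquad g(\theta)=2\big(1+\cos(\theta+\tfrac\pi4)\big)^2,
\end{equation}
and let $h_0$ be generic. If $p_2=0$, we are in (B), and every small solution synchronizes in $L^2$. Its profile has an additional phase $\log\log t$ at each $\xi$ where $\mathcal D+\mathcal R\ne0$ for $\alpha(\xi)$. If $p_2\ne0$, we are in (C), and an additional phase $(\log t)^{1/3}$ appears along one orbit of \eqref{E:q}.

\medskip
Section~\ref{S:gallery} integrates the five solvable families. Theorem~\ref{T:class} is proved in Section~\ref{S:class}, and the proof of Theorem~\ref{T:closed} is completed in Section~\ref{S:closed}. Section~\ref{S:sync} contains the proof of Theorem~\ref{T:syncODE}. We return to the NLS system in Section~\ref{S:PDE}.

\section{Gallery}\label{S:gallery}

We use the change of time from \cite[Section 5.2]{M1}, in a form which remains valid when $Z$ changes sign. Given a solution of \eqref{E:q}, let $\phi$ solve the affine equation
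\[
\tfrac{d}{ds}\phi=f(\phi),\quad\phi(0)=X(0),\qquad\text{and put}\quad Q(s)=1-|\phi(s)|^2.
\]
Let $s(\tau)=2\int_0^\tau Z$. By uniqueness, for all $\tau\in\R$,
\begin{equation}\label{E:Newton}
S(\tau)=\big(\phi(s(\tau)),\tfrac12s'(\tau)\big),\qquad s''=2Q'(s),\qquad (s')^2=4Q(s).
\end{equation}

For $w=e^{\nu s}$ we get $(w')^2=4\nu^2w^2Q$. If the square of the derivative of a function is a polynomial of degree at most four in that function, then the function is elliptic or a degeneration of an elliptic function \cite[\S20.6]{WW}. In particular it is of closed form. By \eqref{E:Newton}, it therefore suffices to find $\nu\ne0$ for which $w^2Q$ is such a polynomial in $w$, or to show that $Q$ is such a polynomial in $s$. Below, $a_\pm$ and $\beta$ are constants, and $X_*$ is a zero of $f$.

\subsection{Room 1 -- the family (I)}
Here $\Omega^2=(p_3^2-p_2^2)\mathrm{Id}$. If $|p_2|\ne p_3$, take $\nu^2=p_3^2-p_2^2$. Then $\phi=X_*+wa_++w^{-1}a_-$. If $|p_2|=p_3$, then $\phi$ is a polynomial of degree at most two in $s$.

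\subsection{Room 2 -- the families (II)--(IV)}
We may assume $p_1>0$. In (II), $\phi$ is affine in $w=e^{p_1s}$. In (III), $Q=1-|X(0)|^2w$ with $w=e^{2p_1s}$. The condition (IV) means that $\det\Omega=0$ and that $b$ lies in the range of $\Omega$. So $\phi$ is affine in $w=e^{2p_1s}$.

\subsection{Room 3 -- the family (V)}
The vectors $e_\pm=(1,\mp1)/\sqrt2$ are orthonormal eigenvectors of $\Omega$ with eigenvalues $p_1\pm p_3$, and $X_*=\beta e_+$. The ratio $r=(p_1-p_3)/(p_1+p_3)$ equals $\pm\frac12$. With $w=e^{(p_1+p_3)s}$,
\[
\phi=(\beta+a_+w)e_++a_-w^re_-,\qquad w^2Q=w^2-w^2(\beta+a_+w)^2-a_-^2w^{2+2r}.
\]
This proves the ``if'' part of Theorem~\ref{T:closed}.

\section{Proof of Theorem \ref{T:class}}\label{S:class}

We may assume that $|A|=1$ and that $S$ is not constant. Then $\phi$ is not constant and $Q\not\equiv0$.

\subsection{The orbits}\label{SS:orbits}
By \eqref{E:Newton}, $s(\tau)$ moves in the closure of a component $(s_-,s_+)$ of $\{Q>0\}$. It reaches a simple zero of $Q$ in finite time and turns back there. It needs infinite time to approach a multiple zero or an infinite endpoint.

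If both $s_\pm$ are simple zeros, then $S$ is periodic with period $\int_{s_-}^{s_+}Q^{-1/2}ds$. Otherwise $s(\tau)$ is eventually monotone and tends to an endpoint $s_\infty$. If $s_\infty$ is a multiple zero, $S$ converges.

If $s_\infty=\pm\infty$, then $\phi$ is bounded on a half line. A nonconstant solution of a planar affine equation with this property either converges exponentially to a zero of $f$ or is periodic. In the first case $S$ converges. In the second case $Q$ is periodic and positive, so $S$ is periodic.

If $S$ has period $T$, then $A(T)=e^{-i\lambda_0T}A(0)$ for some $\lambda_0\in\R$. By gauge invariance and uniqueness, $e^{i\lambda_0\tau}A(\tau)$ is $T$-periodic.

\subsection{Rates of convergence}
\begin{lemma}\label{L:rate}
If $S(\tau)\to S_\infty=(X_\infty,Z_\infty)$, then
\[
|S-S_\infty|=O(\tau^{-2/3}),\qquad X-X_\infty=\mathbf v\tau^{-\ell}+O(\tau^{-1-c})
\]
for some $\mathbf v\in\R^2$, $\ell\in\{\frac23,1\}$ and $c>0$.
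\end{lemma}

\begin{proof}
Suppose that $\varrho\downarrow0$ solves
\begin{equation}\label{E:model}
\varrho'=-c_0\varrho^{k/2}(1+O(\varrho)),\qquad c_0>0,\quad k\in\{2,3,4,5\}.
\end{equation}
Then $\varrho=O(\tau^{-2})$ for $k\le3$. Integrating $(\varrho^{1-k/2})'$ gives $\varrho=c_1\tau^{-1}+O(\tau^{-2}\log\tau)$ for $k=4$, and $\varrho=c_1\tau^{-2/3}+O(\tau^{-4/3})$ for $k=5$, with $c_1>0$.

\textbf{Case 1: $s_\infty$ is a zero of $Q$ of order $k\ge2$.} The vector $f(X_\infty)$ is nonzero and tangent to the unit circle. Hence the polar angle $\theta(s)$ of $\phi(s)$ has $\theta'(s_\infty)\ne0$. Since
\begin{equation}\label{E:contact}
Q'=-2\phi\cdot f(\phi)=-2g(\theta(s))+O(Q),
\end{equation}
$g$ has a zero of order exactly $k-1$. As $g$ is a trigonometric polynomial of degree at most two, $k\le5$. Now $\varrho=|s-s_\infty|$ solves \eqref{E:model}, $X-X_\infty=\pm\varrho f(X_\infty)+O(\varrho^2)$, and $Z=O(\varrho)$. The lemma follows.

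\textbf{Case 2: $s_\infty=\pm\infty$.} If $Z_\infty\ne0$, then $|s|\gtrsim\tau$ and the convergence is exponential. Let $Z_\infty=0$, and put $r=|s|$ and $y=\phi-X_\infty$. Then
\[
Q=-2X_\infty\cdot y-|y|^2>0
\]
for large $r$. Thus $X_\infty\cdot y<0$, and $y$ cannot spiral. So either
\[
y=e^{-m_1r}(y_1+ry_2)\qquad\text{or}\qquad y=e^{-m_1r}y_1+e^{-m_2r}y_2,
\]
with $m_1>0$. In the second form $m_2>m_1$ and $y_1,y_2\ne0$. Let $Cr^je^{-mr}$ be the leading term of $Q$. Then
\[
\tfrac{d}{d\tau}Q^{-1/2}=-Q^{-1}\tfrac{dQ}{dr}\to m,
\]
so $|Z|\sim(m\tau)^{-1}$. If $m<2m_1$, this gives $y=O(\tau^{-1-c})$.

In the first form, and in the second form with $X_\infty\cdot y_1\ne0$, we have $m=m_1$. Otherwise $X_\infty\cdot y_1=0$, and $Q>0$ forces $m_2\le2m_1$. If $m_2<2m_1$, then $m=m_2$. If $m_2=2m_1$, put $\varrho=e^{-m_1r}$. Then
\[
Q=c_2\varrho^2+c_3\varrho^3-|y_2|^2\varrho^4,\qquad\varrho'=-2m_1\varrho\sqrt Q,
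\]
and $(c_2,c_3)\ne(0,0)$ because $Q>0$. This is \eqref{E:model} with $k=4$ if $c_2\ne0$, and with $k=5$ otherwise. Since $y=\varrho y_1+O(\varrho^2)$ and $Z=O(\varrho)$, the lemma follows.
\end{proof}

\subsection{The phase}
For unit vectors $e,A\in\C^2$ one has $|e^*A|^2=\frac12(1+S(e)\cdot S(A))$. Consequently, if $\gamma\ne0$ and $\gamma\cdot e=0$, then for all $A\ne0$
\begin{equation}\label{E:pol}
|\gamma\cdot A|=\tfrac12|\gamma||A|\,|S(A)-S(e)|.
\end{equation}

Let $S\to S_\infty$, and choose a unit vector $e$ with $S(e)=S_\infty$. For $\rho=1$, the matrix $H=H(X)$ is real symmetric and affine in $X$. Since $S_\infty$ is an equilibrium, $H(X_\infty)e=\lambda_0e$ with $\lambda_0\in\R$. Put $a=e^*A$. By \eqref{E:pol}, $A=ae+O(|S-S_\infty|)$. Hence, for large $\tau$,
\[
ia'=\lambda_0a+e^*\big(H(X)-H(X_\infty)\big)A=\big(\lambda_0+L(X-X_\infty)+O(|S-S_\infty|^2)\big)a,
\]
where $L(y)=e^*(H(X_\infty+y)-H(X_\infty))e$ is a real linear form. Integrating and using Lemma~\ref{L:rate}, we obtain \eqref{E:phase}. We have $(\lambda_1,\lambda_2)=(3L(\mathbf v),0)$ if $\ell=\frac23$, and $(\lambda_1,\lambda_2)=(0,L(\mathbf v))$ if $\ell=1$.

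\subsection{The example}
For \eqref{E:example}, $g$ vanishes only at $X_0=(-1,1)/\sqrt2$, to order four, and $f(X_0)=p_2(1,1)/\sqrt2$.

Let $p_2\ne0$. By \eqref{E:contact}, the function $Q$ of the $f$-orbit through $X_0$ has a zero of order five. It is positive on one side of this zero. So some solution tends to $(X_0,0)$ with $\ell=\frac23$.

Let $p_2=0$. By Theorem~\ref{T:syncODE}, whose proof uses only Section~\ref{SS:orbits}, all solutions tend to $(X_0,0)$. The eigenvalues of $\Omega$ are $2$ and $4$, with orthogonal eigenvectors $(1,1)$ and $X_0$. A solution with $X_1+X_2\ne0$ falls under the last situation of Case 2, with $c_3=0$. Hence $\ell=1$.

In both cases $\mathbf v$ is a nonzero multiple of $(1,1)$. Adding $c\mathcal R$ to $h_0$ does not affect \eqref{E:q}, and it adds $c\mathbf v_2$ to $L(\mathbf v)$. So $L(\mathbf v)\ne0$ for all but one value of $c$. This completes the proof.\qed

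\section{Proof of Theorem \ref{T:closed}}\label{S:closed}

Assume that none of (I)--(V) holds. Then $p_1>0$, so $g\not\equiv0$. Moreover $f$ has at most one zero. Hence \eqref{E:q} has finitely many equilibria. Each orbit of $f$ carries at most countably many orbits of \eqref{E:q}. We put $P=X\cdot X-1=-Z^2$, and we let vector fields act as derivations.

\subsection{Consequences of a closed form}
Call a meromorphic $1$-form on a compact curve \emph{special} if, on some finite cover, it is the pull-back of an invariant differential on $\C$, on $\C^*$ or on an elliptic curve. Compare the types of first order equations in \cite{NPT}. We use three immediate properties.
\begin{itemize}
\item The periods of a special form generate a discrete subgroup of $\C$.
\item A special form with a multiple pole is exact, since the group must then be $\C$.
\item Being special is preserved by field automorphisms of $\C$.
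\end{itemize}
The next lemma uses the method of differential forms of Ax \cite{Ax} and Rosenlicht \cite{R}.

\begin{lemma}\label{L:Ax}
Let $S$ be a nonconstant solution of closed form, and let $k=\C(X_1,X_2,Z)$ be the field generated by its components.
\begin{enumerate}
\item If $k$ has transcendence degree two, then for every affine vector field $E$ commuting with $f$ there is a rational function $h(X)$ such that
\begin{equation}\label{E:iso}
E(P^{-1/2})=f(hP^{-1/2}).
\end{equation}
\item If $k$ is the function field of a curve, then the $1$-form on this curve which takes the value $1$ on $\partial=d/d\tau$ is special.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that each $\eta_j$ is transcendental over $K_{j-1}$, and that $m_j\ne0,1$. We work with K\"ahler differentials of $K=K_N$ over $\C$. According to the type of $\eta_j$, let $\theta_j$ be
\[
\frac{d\eta_j}{\eta_j}-dv_j,\qquad d\eta_j-\frac{dv_j}{v_j},\qquad\text{or}\qquad\frac{d\eta_j}{\sqrt{(1-\eta_j^2)(1-m_j\eta_j^2)}}-dv_j.
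\]
These forms are closed and $\theta_j(\partial)=0$. So $d\tau,\theta_1,\dots,\theta_N$ is a basis of differentials, and each of its members is annihilated by the Lie derivative $\mathcal L_\partial$.

The subspace $K\,dk$ is invariant under $\mathcal L_\partial$, because $\partial k\subset k$. Consider its reduced echelon basis with respect to $d\tau,\theta_1,\dots,\theta_N$. The Lie derivative of each basis element lies in $K\,dk$ and has zero pivot entries, so it vanishes. Thus all entries are constants. Since $S$ is not constant, we obtain a closed form
\[
\omega=d\tau+\sum_jc_j\theta_j\in K\,dk,\qquad c_j\in\C,\qquad\omega(\partial)=1.
\]

(1) Write $\omega=a_1dX_1+a_2dX_2$. From $d\omega=0$ we get $da_i\wedge dX_1\wedge dX_2=0$, so $a_1,a_2$ are algebraic over $k$. Averaging over conjugates, we may assume $a_1,a_2\in k$. Since $\partial=2Zf$ on $k$, we may also replace $\omega$ by its odd part under $Z\mapsto-Z$. Then $\omega(f)=1/(2Z)$ and $\omega(E)=h/(2Z)$ with $h\in\C(X)$. The identity $d\omega(f,E)=0$ is \eqref{E:iso}.

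(2) Here $\omega$ is the form in the statement. If all $c_j$ vanish, then $\tau$ is algebraic over $k$ and $\omega=d\tau$. Otherwise let $j$ be the largest index with $c_j\ne0$. Then $k\subset K_j$ and $k\not\subset K_{j-1}$. Modulo $K\,dK_{j-1}$, the form $\omega$ equals $c_j$ times the first term of $\theta_j$. This says that $\omega$ is special over the algebraic closure of $K_{j-1}$. The existence of the cover and of the map is expressed by finitely many polynomial equations and inequations with complex coefficients. By the Nullstellensatz, $\omega$ is special over $\C$.
\end{proof}

Let $\mu_\pm=p_1\pm\sqrt{p_3^2-p_2^2}$ be the eigenvalues of $\Omega$. We call $p$ \emph{resonant} if they are real, distinct and nonzero, and $\mu_-/\mu_+\in\Q$.

\subsection{The nonresonant case}
In suitable affine coordinates, an orbit of $f$ is given by constant multiples of
\begin{itemize}
\item $e^{\mu_+s}$ and $e^{\mu_-s}$, with $\mu_-/\mu_+\notin\Q$; or
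\item $e^{p_1s}$ and $se^{p_1s}$, if $\Omega$ has a Jordan block; or
\item $e^{2p_1s}$ and $s$, if $\det\Omega=0$.
\end{itemize}
Hence every orbit outside at most two invariant lines is Zariski dense. By Lemma~\ref{L:Ax}, it suffices to show that \eqref{E:iso} has no rational solution for a suitable $E$.

\textbf{Case 1: $\det\Omega\ne0$ and $p_3>0$.} Let $y=X-X_*$ and $E=y\cdot\nabla$. Expand \eqref{E:iso} at $y=\infty$ into homogeneous terms. The terms of degree $-1$ give
\[
f(h^{(0)}/|y|)=-1/|y|,
\]
with $h^{(0)}$ rational and homogeneous of degree $0$. In the polar angle $\theta$ of $y$, this reads
\[
\Theta\,\partial_\theta h^{(0)}-a\,h^{(0)}=-1,\qquad\Theta=-p_2-p_3\cos2\theta,\quad a=p_1-p_3\sin2\theta.
\]
Here $h^{(0)}$ is a nonzero rational function of $\zeta=e^{2i\theta}$. If $h^{(0)}\sim c\zeta^j$ as $\zeta\to\infty$, then the left side is asymptotic to $-ip_3(j+\frac12)c\zeta^{j+1}$. So $j=-1$, and $h^{(0)}$ vanishes at $\zeta=\infty$. Likewise it vanishes at $\zeta=0$. Therefore it has a pole, of some order $j\ge1$, at some $\theta_0\in\C$.

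At this pole we need $\Theta(\theta_0)=0$ and $j\Theta'(\theta_0)+a(\theta_0)=0$. The first condition says that $\theta_0$ is an eigendirection, with eigenvalue $\mu=a(\theta_0)$. If $\mu'$ is the other eigenvalue, then $\Theta'(\theta_0)=2(p_1-\mu)=\mu'-\mu$. So $\mu'/\mu=(j-1)/j$, and $p$ is resonant. This is a contradiction.

\textbf{Case 2: $p_3=0$.} Then $p_2\ne0$ and $b\ne0$. Let $y$ and $E$ be as in Case 1. In the eigencoordinates $y_\pm=y_1\pm iy_2$,
\[
P=y_+y_-+\overline\beta y_++\beta y_-+|\beta|^2-1,\qquad\beta\ne0,
\]
and \eqref{E:iso} becomes $EP=h\,fP-2P\,fh$. Along a curve which is not invariant, $f$ raises the order of a pole by one. So $h$ can have poles only on the invariant curves $y_\pm=0$, and it is a Laurent polynomial in $y_\pm$.

Suppose that $h$ is not constant. Choose a generic linear weight on $\Z^2$ for which the leading exponent $\mathbf i$ of $h$ has positive weight. Let $\mathbf j\in\{0,1\}^2$ be the leading exponent of $P$. Since $\mathbf j\ne2\mathbf i$ and the ratio of the eigenvalues is not rational, the exponent $\mathbf i+\mathbf j$ occurs in $h\,fP-2P\,fh$. It is heavier than every exponent of $EP$, which is impossible. So $h$ is constant. The coefficients of $y_\pm$ then give $h\mu_+=h\mu_-=1$, a contradiction.

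\textbf{Case 3: $\det\Omega=0$.} Since (IV) fails, in suitable eigencoordinates $y_\pm$ we have
\[
f=2p_1y_+\partial_{y_+}+c\,\partial_{y_-},\qquad c\ne0.
\]
Take $E=\partial_{y_-}$. The leading homogeneous term $G$ of $hP^{-1/2}$ at infinity is a rational function times $|y|^{-1}$. So it is not a multiple of a power of $y_-$, that is, $y_+\partial_{y_+}G\ne0$. Comparing leading terms in \eqref{E:iso}, we find
\[
2p_1y_+\partial_{y_+}G=\partial_{y_-}|y|^{-1}.
\]
In the Laurent expansion in $y_+$, the left side has no term of order zero, whereas the right side has one. This is a contradiction.

\subsection{The resonant case}
Write $r=\mu_-/\mu_+=m/n$ in lowest terms, with $n\ge2$ and $0<|m|<n$. Take real unit eigenvectors $e_\pm$, and write $X=X_*+y_+e_++y_-e_-$. Then
\[
P=P_0(y_+)+2y_-M(y_+)+y_-^2,\qquad P_0(v)=v^2+2\beta_+v+q,\quad M(v)=\kappa v+\beta_-,
\]
where $\kappa=e_+\cdot e_-\in(-1,1)$, $\beta_\pm=X_*\cdot e_\pm$ and $q=|X_*|^2-1$.

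Assume that uncountably many orbits are of closed form. We shall prove that
\begin{equation}\label{E:goal}
M\equiv0\quad\text{and}\quad n=2.
\end{equation}
This will be a contradiction. Indeed, $\kappa=0$ means that $\Omega$ is symmetric, so $p_2=0$. Then $\beta_-=0$ means $p_4=p_5$, and $r=\pm\frac12$ gives (V).

After a choice of the sign of $e_+$, uncountably many of these orbits lie over curves $y_+=w^n$, $y_-=\eps w^m$, where $\log w$ is affine in $s$. Let $P_\eps(w)$ be the restriction of $P$ to this curve. The form in Lemma~\ref{L:Ax}(2) is a constant multiple of
\[
\omega_\eps=\frac{dw}{w\sqrt{P_\eps(w)}}.
\]
Call $\eps\in\C$ \emph{generic} if it is transcendental over $\Q(\kappa,\beta_\pm,q)$. Then $\omega_\eps$ is special for one generic $\eps$. By an automorphism of $\C$, it is special for all generic $\eps$.

For generic $\eps$, the nonzero roots of $P_\eps$ are simple. Indeed, a multiple root gives one of the finitely many points where $P=X\cdot f(X)=0$, so it occurs for only finitely many $\eps$.

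We study the periods of $\omega_\eps$ as $\eps\to0$. This is an expansion along an invariant line, in the spirit of Ziglin \cite{Z}.

\textbf{Step 1. If $q=0$, then $\beta_+\ne0$.} Let $q=0$. Then $X_*\ne0$, so $(\beta_+,\beta_-)\ne(0,0)$.

Suppose $m>0$. For generic $\eps$, the form $\omega_\eps$ has a multiple pole over $w=0$, so it is exact. If $\beta_-\ne0$, then $P_\eps$ vanishes to order $m$ at $w=0$, and a primitive of $\omega_\eps$ has exactly $m$ poles, counted with multiplicity. But $\omega_\eps$ vanishes to order $n-1$ over $w=\infty$, so the primitive has degree at least $n>m$. Hence $\beta_-=0$ and $\beta_+\ne0$.

Suppose $m<0$. Let $j_\pm=1$ if $\beta_\pm\ne0$, and $j_\pm=2$ otherwise. Substitute $w=\eta^{2j_-}\tilde w$ and $\eps=\eta^{2(j_+n-j_-m)}$. Then $\eta^{j_+j_-n}\omega_\eps$ is holomorphic in $\eta$, and as $\eta\to0$ it tends to
\[
\omega_*=\frac{d\tilde w}{\tilde w\sqrt{c_+\tilde w^{j_+n}+c_-\tilde w^{j_-m}}},\qquad c_\pm\ne0.
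\]
This is a nonzero holomorphic form on a compact curve, so it has a nonzero period. Each period of $\omega_*$ is the value $\Pi(0)$ of a holomorphic function such that $\eta^{-j_+j_-n}\Pi(\eta)$ is a period of $\omega_\eps$. In particular,
\begin{equation}\label{E:large}
\text{some period of $\omega_\eps$ has a pole at $\eta=0$.}
\end{equation}

By discreteness, any three such functions $\Pi$ satisfy a nontrivial integer relation at each small generic $\eta$. One of these relations holds at uncountably many $\eta$, and hence identically. So the period group of $\omega_*$ has rank at most two.

If $\beta_+=0$, then $(j_+,j_-)=(2,1)$. Put $N=2n-m$. The substitution $\tilde w\mapsto e^{2\pi i/N}\tilde w$ lifts to an automorphism which multiplies $\omega_*$ by the primitive $N$-th root of unity $e^{-2\pi in/N}$. Since $N=5$ or $N\ge7$, this root has degree at least four over $\Q$. The rank is then at least four, a contradiction.

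\textbf{Step 2. Exactness of the Taylor coefficients.} Let $C_0$ be the possibly reducible curve $\{z^2=P_0(w^n),\ wz\ne0\}$, and put $v=w^n$. On compact subsets of $C_0$, for small $\eps$,
\[
n\,\omega_\eps=\sum_{k\ge0}(-\eps)^k\omega^{(k)},\qquad\omega^{(k)}=v^{kr}N_k(v)P_0(v)^{-k-\frac12}\frac{dv}{v}.
\]
Here the $N_k$ are polynomials, with
\[
N_1=M,\qquad 2N_2=3M^2-P_0,\qquad 2N_3=5M^3-3MP_0.
\]
We claim that $\omega^{(k)}$ is exact on $C_0$ whenever $n\nmid k$.

A cycle in $C_0$ defines a period $\Pi(\eps)$ of $\omega_\eps$ which is holomorphic near $\eps=0$. Rotating the cycle by $w\mapsto e^{2\pi i/n}w$, we see that
\[
\Delta(\eps)=\Pi(\eps)-\Pi(e^{2\pi ir}\eps)
\]
is also a period, and $\Delta(0)=0$. It suffices to show $\Delta\equiv0$.

If $q=0$ and $m>0$, this follows from the exactness of $\omega_\eps$. In the other cases there is a period $\Pi_0$ such that $1/\Pi_0$ is holomorphic at the origin, as a function of $\eps$ or of $\eta$. For $q\ne0$ we take a small circle around $w=0$, and for $q=0$ we use \eqref{E:large}. The quotient $\Delta/\Pi_0$ vanishes at the origin. If it were not identically zero, it would take all small real values. It would then be real and irrational at some generic $\eps$, contrary to discreteness. This proves the claim.

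\textbf{Step 3. $P_0$ has two distinct nonzero roots.} Let $kr\notin\Z$, and suppose that $v^{kr}N(v)P_0^{-3/2}dv/v$ is exact, where $\deg N\le1$. Averaging over the covering group, we find a primitive $v^{kr}h(v)P_0^{-1/2}$ with $h$ rational. Thus
\[
N=P_0\,(krh+vh')-\tfrac12vhP_0'.
\]
A pole of $h$ would produce a pole on the right side, so $h$ is a polynomial. If $h\ne0$, the right side has degree $\deg h+2$, because $kr+\deg h-1\ne0$. Hence $h=0$ and $N=0$.

Applying this to $\omega^{(1)}$ gives $M\equiv0$. Then $\omega^{(2)}$ is of the same type, with $N$ a nonzero constant. So it is not exact if $n\ge3$. This proves \eqref{E:goal}.

\textbf{Step 4. The remaining cases.} By Step 1, $P_0\ne v^2$. So $P_0$ has exactly one nonzero root. After rescaling $v$, $P_0$ and $M$, we may assume
\[
P_0=v^\nu(v-1)^{2-\nu},\qquad\nu\in\{0,1\},
\]
with the leading coefficient of $M$ still equal to $\kappa$. Let $n\nmid k$. Then $\omega^{(k)}=N_k\psi$, where
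\[
\psi=v^a(v-1)^{-c}\frac{dv}v,\qquad a=kr-\nu(k+\tfrac12),\quad c=(2-\nu)(k+\tfrac12).
\]
Note that $a+1-c=k(r-2)\notin\Z$. Computing $d(v^{a+j}(v-1)^{1-c})$, we see that $v^j\psi$ is congruent to $\av{v^j}\psi$ modulo exact forms, where
\[
\av{v^j}=\prod_{l=0}^{j-1}\frac{a+l}{k(r-2)+l}.
\]
Pochhammer's contour lifts to a cycle in $C_0$. The integral of $\psi$ over it is a nonzero multiple of $1/(\Gamma(1-a)\Gamma(c)\Gamma(a+1-c))$; see \cite[\S12.43]{WW}. This is not zero, since $c>0$ and $a$ is either negative or not an integer. So $\psi$ is not exact. Extending $\av{\cdot}$ linearly, we obtain from Step 2 that $\av{N_k}=0$.

For $k=1$ this gives
\[
M=\kappa(v-\lambda),\qquad\lambda=\frac{2r-3\nu}{2r-4}.
\]

If $n\ge3$, we may take $k=2$, and we get $3\kappa^2\av{(v-\lambda)^2}=\av{P_0}$. The values are as follows.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
\nu&\av{(v-\lambda)^2}&\av{P_0}&\kappa^2\\\hline
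0&\frac{2r}{(2-r)^2(3-2r)}&\frac{6}{(2-r)(3-2r)}&\frac{2-r}{r}\\
1&-\frac{6-5r}{8(2-r)^2(3-2r)}&-\frac{3(5-4r)}{8(2-r)(3-2r)}&1+\frac{4(1-r)^2}{6-5r}
\end{array}
\]
For $0<|r|<1$, neither value of $\kappa^2$ lies in $[0,1)$. Hence $n=2$.

If $\kappa\ne0$, then $k=3$ gives $5\kappa^2\av{(v-\lambda)^3}=3\av{(v-\lambda)P_0}$. The values are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
\nu&r&\lambda&\av v,\ \av{v^2},\ \av{v^3}&\av{(v-\lambda)^3}&\av{(v-\lambda)P_0}&\kappa^2\\\hline
0&\frac12&-\frac13&-\frac13,\ \frac5{21},\ -\frac13&-\frac{32}{189}&-\frac{32}{63}&\frac95\\
0&-\frac12&\frac15&\frac15,\ \frac1{65},\ -\frac1{715}&\frac{96}{17875}&\frac{32}{715}&5\\
1&\frac12&\frac23&\frac49,\ \frac8{63},\ 0&\frac8{189}&\frac{16}{189}&\frac65\\
1&-\frac12&\frac45&\frac23,\ \frac{16}{39},\ \frac{32}{143}&\frac{128}{17875}&\frac8{429}&\frac{25}{16}
\end{array}
\]
Each line contradicts $|\kappa|<1$. So $\kappa=0$ and $M\equiv0$. This proves \eqref{E:goal}, and hence the theorem.\qed

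\section{Proof of Theorem \ref{T:syncODE}}\label{S:sync}

Evaluating at $\theta=\pi/4$ and $\theta=5\pi/4$ shows that $p_*\ge p_3$. Hence $p_1\ge p_*$ implies $\det\Omega=p_1^2+p_2^2-p_3^2\ge0$, with strict inequality in (A).

\subsection{The regimes (A)--(C)}
Both eigenvalues of $\Omega$ have positive real part. Thus $\phi(s)\to X_*$ as $s\to-\infty$, and $\phi$ is unbounded as $s\to+\infty$ unless $\phi\equiv X_*$.

Since $g\ge0$, the backward flow of $f(X)+\delta X$ maps the closed unit disc into itself for every $\delta>0$. Letting $\delta\to0$, we get the same for $f$. The open disc is backward invariant as well, because the flow maps are homeomorphisms. In particular $|X_*|\le1$. We have $|X_*|<1$ in (A) and $|X_*|=1$ in (B).

Consider a solution with $Z(0)\ne0$ and $X(0)\ne X_*$. In the notation of Section~\ref{SS:orbits}, $s_-=-\infty$ and $s_+<\infty$. If $Z(0)<0$, then $s\to-\infty$ and $S\to S^-$. If $Z(0)>0$, the same holds after one reflection, unless $s_+$ is a multiple zero of $Q$. In that case $S$ tends to a point $(X_0,0)$ with
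\begin{equation}\label{E:tangent}
|X_0|=1,\qquad X_0\cdot f(X_0)=0,\qquad f(X_0)\ne0.
\end{equation}
A point of the equator with $g>0$ enters $\{Z<0\}$ at once, and a point with $g=0$ is an equilibrium.

Points satisfying \eqref{E:tangent} exist exactly in (C), and there are finitely many of them. For each such point, the backward $f$-orbit is not contained in the circle, since $g\not\equiv0$. By analyticity and backward invariance, it lies in the open disc. Its lift to $\{Z>0\}$ is the only nonconstant orbit converging to $(X_0,0)$, and it tends to $S^+$ as $\tau\to-\infty$. Let $\mathcal Z$ be the union of $S^+$, the points $(X_0,0)$ and these orbits. Then $\mathcal Z$ is compact, and $S^-$ attracts its complement. This proves (2).

In (A) and (B), the closed lower hemisphere is forward invariant and is attracted by $S^-$. On it $s(\tau)\le0$, and so
\[
|X(\tau)-X_*|\le C|X(0)-X_*|\qquad(\tau\ge0).
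\]
Thus $S^-$ is stable relative to this hemisphere. By compactness, the convergence is uniform on it. Every point other than $S^+$ has a neighborhood which enters $\{Z<0\}$ in finite time. This gives the uniform convergence in (1), and the stability in (A).

The system \eqref{E:q} is invariant under $(\tau,Z)\mapsto(-\tau,-Z)$. So in (B) every solution also tends to $S^-$ as $\tau\to-\infty$, and $S^-$ is unstable.

\subsection{The regime (D)}
Let $p_1<p_*$. Then $g<0$ on an open arc $\Gamma$. For $X\in\Gamma$, let $s_+(X)\in(0,\infty]$ be the first time at which the $f$-orbit $\phi_X$ returns to the circle. The map $(X,s)\mapsto\phi_X(s)$, defined for $0<s<s_+(X)$, is injective. It takes values in the disc, and its Jacobian is $|g|e^{2p_1s}\ge|g|$. Hence
\[
\int_\Gamma|g|\,s_+\,d\theta\le\pi,
\]
and $s_+$ is finite almost everywhere.

Distinct points have distinct return points, and $g$ has finitely many zeros. So some orbit crosses the circle transversally at both ends. Then both $s_\pm$ are simple zeros of $Q$, and this persists under small changes of the initial point. We obtain an open set of nonconstant periodic orbits.

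If $p_1=p_*=0$, then $g\ge0$ has mean zero, so only $p_2$ is nonzero. Then $Z$ is conserved and $X$ rotates with angular speed $2|p_2Z|$. Again there is an open set of nonconstant periodic orbits.

It remains to consider $p_1=p_*>0$ with $\det\Omega=0$. Then $p_2=0$ and $p_1=p_3$. From $g\ge0$ and $g(\frac\pi4)=-g(\frac{5\pi}4)$ we get $g(\frac\pi4)=g'(\frac\pi4)=0$. This means $p_4=p_5=0$, and then $X_1+X_2$ is conserved. This proves (3).

By (1)--(3), nonlinear synchronization occurs in (A) and in no other regime.\qed

\section{Proofs of Theorems \ref{T:profile} and \ref{T:syncPDE}}\label{S:PDE}

\subsection{Proof of Theorem \ref{T:profile}}
Write $\eps=\eps_0$ and $\delta=\vartheta/10$. By conservation of mass and the standard $L^2$ theory \cite{C}, there is a unique global solution in $C(\R;L^2)\cap L^4_{\mathrm{loc}}(\R;L^\infty)$. For small data, the map $u_0\mapsto u$ is Lipschitz from $L^2$ to $L^4([0,1];L^\infty)$.

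Put $w(t)=\mathcal Fe^{-it\partial_x^2}u(t)$ and $V=e^{-i\partial_\xi^2/4t}$. Then
\[
u(t,2t\xi)=(2it)^{-\frac12}e^{it\xi^2}Vw(t,\xi),\qquad i\partial_tw=\frac1{2t}V^{-1}F(Vw).
\]
We use the standard inequalities
\begin{gather*}
\norm{(V^{\pm1}-1)v}_{L^2\cap L^\infty}\lesssim t^{-\vartheta}\norm v_{H^\sigma}\qquad(t\ge1),\\
\norm{v_1v_2v_3}_{H^s}\lesssim\sum_j\norm{v_j}_{H^s}\prod_{l\ne j}\norm{v_l}_{L^\infty}\qquad(s\ge0).
\end{gather*}
The second one gives
\begin{equation}\label{E:energy}
\norm{\partial_tw}_{H^s}\lesssim\norm u_{L^\infty}^2\norm w_{H^s}.
\end{equation}
For two solutions $u$ and $\tilde u$ it gives
\begin{multline}\label{E:diff}
\norm{\partial_t(w-\tilde w)}_{H^\sigma}\lesssim(\norm u_{L^\infty}+\norm{\tilde u}_{L^\infty})^2\norm{w-\tilde w}_{H^\sigma}\\
+(\norm u_{L^\infty}+\norm{\tilde u}_{L^\infty})(\norm w_{H^\sigma}+\norm{\tilde w}_{H^\sigma})\norm{u-\tilde u}_{L^\infty}.
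\end{multline}
By Gronwall's inequality on $[0,1]$, $\norm{w(1)}_{H^s}\lesssim\norm{\widehat{u_0}}_{H^s}$ for $s=\sigma,2$. Moreover, the map $u_0\mapsto w(1)-\widehat{u_0}\in H^\sigma$ is Lipschitz on $\mathcal B$ with constant $O(\eps^2)$.

\textbf{Step 1. Global bounds.} For $t\ge1$, write $i\partial_tw=\frac1{2t}(F(w)+G)$. The above inequalities give
\begin{align*}
\norm G_{L^2\cap L^\infty}&\lesssim t^{-\vartheta}\norm w_{H^\sigma}^3,\\
\norm{G-\tilde G}_{L^\infty}&\lesssim t^{-\vartheta}(\norm w_{H^\sigma}+\norm{\tilde w}_{H^\sigma})^2\norm{w-\tilde w}_{H^\sigma}.
\end{align*}
Let $C_0$ be such that both norms $\norm{w(1)}_{L^\infty}$ and $\norm{w(1)}_{H^\sigma}$ are at most $C_0\eps$. Suppose that on $[1,T]$
\[
\norm w_{L^\infty}\le2C_0\eps,\qquad\norm w_{H^\sigma}\le2C_0\eps t^\delta.
\]
Then $\norm u_{L^\infty}\lesssim\eps t^{-1/2}$, so \eqref{E:energy} gives $\norm w_{H^\sigma}\le C_0\eps t^{C\eps^2}$. Since $H$ is real symmetric, $\partial_t|w|\le|G|/2t$. Hence $\norm w_{L^\infty}\le C_0\eps+C\eps^3$. For small $\eps$, the bounds therefore hold for all $t\ge1$. Consequently
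\[
\norm G_{L^2\cap L^\infty}\lesssim\eps^3t^{-7\delta},\qquad\norm w_{H^2}\lesssim\norm{\widehat{u_0}}_{H^2}t^\delta.
\]

\textbf{Step 2. The profile.} Let $\Phi_\tau$ be the flow of \eqref{E:ODE}. It preserves $|A|$. By Gronwall's inequality, on the ball $|A|\le2C_0\eps$ and for $|\tau|=\frac12\log t$,
\[
|D\Phi_\tau|\lesssim t^\delta,\qquad|D^2\Phi_\tau|\lesssim\eps t^\delta.
\]
Put $\alpha(t)=\Phi_{-\tau}(w(t))$ with $\tau=\frac12\log t$. Then $\alpha(1)=w(1)$ and
\begin{equation}\label{E:alpha}
\partial_t\alpha(t)=D\Phi_{-\tau}(w)\big[-iG/2t\big].
\end{equation}
So $\alpha(t)$ converges in $L^2\cap C_0$ to some $\alpha$, with error $O(t^{-6\delta})$. Hence $w(t)-\Phi_\tau(\alpha)=O(t^{-5\delta})$ in $L^2\cap L^\infty$. Together with the bound on $(V-1)w$, this gives \eqref{E:profile}.

If $\widehat{u_0}\in H^2$, then $\alpha(t)$ is Lipschitz in $\xi$ with constant $O(t^{2\delta})$. Thus
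\[
|\alpha(\xi)-\alpha(\xi')|\lesssim t^{2\delta}|\xi-\xi'|+t^{-6\delta}.
\]
For $|\xi-\xi'|\le1$, the choice $t^{8\delta}=|\xi-\xi'|^{-1}$ gives the H\"older bound.

\textbf{Step 3. Dependence on the data.} Put $d=\norm{u_0-\tilde u_0}$ and
\[
\mathcal E(t)=\norm{w-\tilde w}_{L^\infty}+t^{-\delta}\norm{w-\tilde w}_{H^\sigma}.
\]
Then $\mathcal E(1)\lesssim d$ and $\norm{u-\tilde u}_{L^\infty}\lesssim t^{-1/2}\mathcal E$. By \eqref{E:diff} and Step 1,
\[
\norm{\partial_t(w-\tilde w)}_{H^\sigma}\lesssim\eps^2t^{\delta-1}\mathcal E,\qquad\norm{G-\tilde G}_{L^\infty}\lesssim\eps^2t^{-7\delta}\mathcal E.
\]
The equation for $w$ then gives $\norm{\partial_t(w-\tilde w)}_{L^\infty}\lesssim\eps^2t^{-1}\mathcal E$. By Gronwall's inequality, $\mathcal E\lesssim d\,t^\delta$. Now \eqref{E:alpha} yields
\[
\norm{\partial_t(\alpha(t)-\tilde\alpha(t))}_{L^\infty}\lesssim\eps^2d\,t^{-1-5\delta}.
\]
Integrating, and using the estimate for $w(1)-\widehat{u_0}$, we obtain \eqref{E:Lip}.\qed

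\subsection{Proof of Theorem \ref{T:syncPDE}}
By \eqref{E:profile}, $u$ synchronizes in $L^q$ with the vector $\gamma$ if and only if $\norm{\gamma\cdot A(\tau,\cdot)}_{L^q}\to0$.

Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For $j\in\Z$, let $I_j=[j-1,j+1]$ and $\widehat{\varphi_j}=\chi(\cdot-j)$. If $\eps_0$ is small, \eqref{E:Lip} gives
\begin{equation}\label{E:biLip}
\big|\alpha[u_0+\varphi_jc](\xi)-\alpha[u_0+\varphi_jc'](\xi)-(c-c')\big|\le\tfrac12|c-c'|
\end{equation}
for $\xi\in I_j$ and small $c,c'\in\C^2$.

\textbf{Step 1. Synchronization in $L^2$.} In (A)--(C), let $\mathcal Z$ be as in Section~\ref{S:sync}, and put
\[
\mathcal C=\{0\}\cup\{A\ne0\mid S(A)\in\mathcal Z\}.
\]
This is a closed null set in $\C^2$. If $\alpha(\xi)\notin\mathcal C$ for almost every $\xi$, then \eqref{E:pol} and dominated convergence give $\norm{\gamma\cdot A(\tau)}_{L^2}\to0$. In (B) no condition is needed, since $S^-$ attracts every point.

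Let $\mathcal O_{j,l}$ be the set of $u_0\in\mathcal B$ for which $\{\xi\in I_j\mid\alpha(\xi)\in\mathcal C\}$ has measure less than $1/l$. It is open, because $\mathcal C$ is closed and $u_0\mapsto\alpha$ is continuous into $L^\infty$.

By \eqref{E:biLip}, for each $\xi\in I_j$ the map $c\mapsto\alpha[u_0+\varphi_jc](\xi)$ has a Lipschitz inverse. So the preimage of $\mathcal C$ is a null set. By Fubini's theorem, $u_0+\varphi_jc\in\mathcal O_{j,l}$ for almost every small $c$. Thus $\mathcal O_{j,l}$ is dense. By Baire's theorem, $\bigcap_{j,l}\mathcal O_{j,l}$ is the required set.

\textbf{Step 2. Synchronization in $L^\infty$.} In (A) and (B), $\mathcal C$ is a complex line $\{A\mid e^*A=0\}$ with $|e|=1$. Suppose that $\alpha(\xi)\notin\mathcal C$ for all $\xi$, and let $\eta>0$. The set $\{\xi\mid|\alpha(\xi)|\ge\eta\}$ is compact, and $S\circ\alpha$ maps it to a compact subset of $S^2\setminus\{S^+\}$. By Theorem~\ref{T:syncODE}(1), scaling and \eqref{E:pol}, $\gamma\cdot A(\tau)\to0$ uniformly on this set. Elsewhere $|\gamma\cdot A|\le|\gamma|\eta$. Hence $u$ synchronizes in $L^\infty$.

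It remains to show that the open set
\[
\mathcal O_j=\{u_0\in\mathcal B\mid e^*\alpha(\xi)\ne0\text{ for all }\xi\in I_j\}
\]
is dense. Let $u_0\in\mathcal B$ be a Schwartz function. For small $c\in\C$, put
\[
\Psi(\xi,c)=e^*\alpha[u_0+c\varphi_je](\xi).
\]
Suppose that $\Psi(\xi,c)=\Psi(\xi',c')=0$ with $\xi,\xi'\in I_j$. By \eqref{E:biLip} and the H\"older bound,
\[
\tfrac12|c-c'|\le|\Psi(\xi,c')|=|\Psi(\xi,c')-\Psi(\xi',c')|\le C|\xi-\xi'|^{3/4}.
\]
Divide $I_j$ into $N$ equal intervals. The small $c$ with $u_0+c\varphi_je\notin\mathcal O_j$ are then covered by $N$ discs of radius $O(N^{-3/4})$. Letting $N\to\infty$, we see that they form a null set in $\C$. So $\mathcal O_j$ is dense, and Baire's theorem applies.

\textbf{Step 3. Failure of synchronization.} Fix $\psi\in C_c^\infty(\R;\C^2)$ without zeros on $[-1,1]$, and fix $\eta>0$. Both will depend only on $p$. Let $\mathcal U$ be the set of $u_0\in\mathcal B$ such that
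\[
\sup_{|\xi|\le1}|c^{-1}\alpha(j+\xi)-\psi(\xi)|<\eta\qquad\text{for some $j\in\Z$ and $c>0$.}
\]
This set is open. It is dense if $C\eps_0^2\norm\psi_{H^\sigma}<\eta/2$. Indeed, given $u_0$ and a small $c>0$, add $c\psi(\cdot-j)$ to $\widehat{u_0}$. Since $\alpha[u_0]$ vanishes at infinity, \eqref{E:Lip} shows that the new data belong to $\mathcal U$ for large $j$. We now choose $\psi$, and then take $\eta$ small.

In (C), take a flow box which meets $\mathcal Z$ only in an arc of one nonconstant orbit. Let $S(\psi(\xi))$, $|\xi|\le1$, run inside this box from one side of the arc to the other. For $u_0\in\mathcal U$, the continuous path $S(\alpha(\xi))$, $\xi\in I_j$, meets the arc and has its endpoints outside $\mathcal Z$. So $S(A(\tau,\xi))$ has different limits for two values of $\xi$. By \eqref{E:pol}, no $\gamma$ gives synchronization in $L^\infty$.

In (D), suppose first that there is an open set of nonconstant periodic orbits. Let $S(\psi(\xi))$ lie in it for $|\xi|\le1$. For $u_0\in\mathcal U$, $\gamma\ne0$ and $\xi\in I_j$, the function $\tau\mapsto|\gamma\cdot A(\tau,\xi)|^2$ is periodic and not identically zero, by \eqref{E:pol}. By Fatou's lemma,
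\[
\liminf_{T\to\infty}\frac1T\int_0^T\norm{\gamma\cdot A(\tau)}_{L^2(I_j)}^2\,d\tau>0.
\]
This excludes synchronization in both norms.

In the remaining case $X_1+X_2$ is conserved. Choose $\psi$ so that this quantity has opposite signs at $\xi=\pm1$, and let $u_0\in\mathcal U$. Then, for any $\gamma\ne0$, \eqref{E:pol} bounds $|\gamma\cdot A(\tau,\xi)|$ from below for all $\tau$ and all $\xi$ near one of the endpoints of $I_j$. Again both norms are excluded.\qed

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.
\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.
\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.
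\bibitem{KS} S. Katayama and D. Sakoda, \emph{Asymptotic behavior for a class of derivative nonlinear Schr\"odinger systems}, Partial Differ. Equ. Appl. \textbf{1} (2020).
\bibitem{M1} S. Masaki, \emph{Partial classification of the large-time behavior of solutions to cubic nonlinear Schr\"odinger systems}, arXiv:2401.00478.
\bibitem{M2} S. Masaki, \emph{Global existence and large-time behavior of solutions to cubic nonlinear Schr\"odinger systems without coercive conserved quantity}, arXiv:2412.00413.
\bibitem{MSU1} S. Masaki, J. Segata and K. Uriya, \emph{Asymptotic behavior in time of solution to system of cubic nonlinear Schr\"odinger equations in one space dimension}, in: Mathematical Physics and Its Interactions, Springer, 2024.
\bibitem{MSU2} S. Masaki, J. Segata and K. Uriya, \emph{Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schr\"odinger system}, arXiv:2612.12237.
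\bibitem{NPT} M. P. Noordman, M. van der Put and J. Top, \emph{Autonomous first order differential equations}, arXiv:1904.08152.
\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.
\bibitem{R} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.
\bibitem{V} V. Volterra, \emph{Sur la th\'eorie des variations des latitudes}, Acta Math. \textbf{22} (1899), 201--357.
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge Univ. Press, 1927.
\bibitem{Z} S. L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.
\end{thebibliography}

\end{document}
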